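\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\quad\rule{4pt}{8pt}\bigbreak}
\def\LL{,\ldots,}
\def\cupcup{\cup\cdots\cup}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{The El-Zahar--Erd\H{o}s problem for small chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El-Zahar and Erd\H{o}s asked whether a graph with bounded clique number and huge chromatic number must contain two
disjoint subgraphs, each with chromatic number at least $c$, with no edge between them. They proved this for $c=3$,
and Liu and Meng recently found a counterexample for $c=7$.

We show that the answer is negative already for $c=5$. Indeed, for every odd wheel $W$ there are graphs with arbitrarily large
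girth and chromatic number in which, of any two disjoint subgraphs with no edge between them, one has a homomorphism to $W$.
Only the case $c=4$ remains undecided.

For two variants we determine the threshold exactly. If the vertices are ordered, and one subgraph has to lie entirely before
the other, the statement holds if and only if $c\le 3$. The corresponding conjecture of Nguyen, Scott and Seymour
for tournaments also holds if and only if $c\le 3$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $|G|$, $\chi(G)$ and $\omega(G)$ for the number of vertices, the chromatic number
and the clique number of $G$. For $A\subseteq V(G)$, the subgraph induced on $A$ is $G[A]$, and $\chi(A)$ means $\chi(G[A])$.
Two disjoint sets of vertices are {\em anticomplete} if no edge has an end in each.

The following question is due to El-Zahar and Erd\H{o}s~\cite{elzahar}:
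\begin{thm}\label{problem}
{\bf Problem:} Let $c\ge 1$ be an integer. Is there, for each $t\ge 1$, an integer $d$ such that every graph $G$ with $\omega(G)<t$ and
$\chi(G)\ge d$ has anticomplete sets $A,B$ with $\chi(A),\chi(B)\ge c$?
\end{thm}
They showed that the answer is yes for $c\le 3$, and indeed that one can have $\chi(A)\ge 3$ and $\chi(B)$ as large as desired.
Nguyen, Scott and Seymour~\cite{nss} proved that one can make the minimum degree of $G[A]$ and the chromatic number of $G[B]$
both arbitrarily large. In the other direction, Liu and Meng~\cite{liumeng} recently constructed graphs with large girth and large chromatic
number in which one of any two anticomplete sets is six-colourable. So the answer is no for $c\ge 7$. As far as we know,
the cases $c=4,5,6$ were open, and we settle two of them:
\begin{thm}\label{four}
For all integers $d,g\ge 1$, there is a graph $G$ with girth at least $g$ and $\chi(G)\ge d$, such that
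$\min(\chi(A),\chi(B))\le 4$ for all anticomplete $A,B\subseteq V(G)$.
\end{thm}

We have not decided the last case, $c=4$, but we can make the fourth colour arbitrarily rare. Let $W_r$ be the
{\em odd wheel} consisting of a cycle of length $2r+1$ and one more vertex, the {\em hub}, adjacent to all vertices of the cycle.
A {\em homomorphism} between graphs is a map of their vertex sets that takes edges to edges. We will prove:
\begin{thm}\label{wheel}
For all integers $d,g,r\ge 1$, there is a graph $G$ with girth at least $g$ and $\chi(G)\ge d$, such that
for all anticomplete $A,B\subseteq V(G)$, one of $G[A],G[B]$ has a homomorphism to $W_r$.
\end{thm}
This implies \ref{four}. Moreover, a graph with a homomorphism to $W_r$ has fractional chromatic number at most $3+1/r$, and
becomes three-colourable when we delete a suitable stable set containing at most a $1/(2r+1)$ fraction of its vertices.
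So if the conclusion of \ref{problem} is phrased with fractional chromatic number, it fails for every real $c>3$.

The graphs we use are those of Liu and Meng, with different parameters and with a few vertices of high degree deleted. What is new is the way
we colour their subsets. We will also show that these graphs do contain anticomplete sets that both need four colours, so
they cannot be used for the case $c=4$.

What happens if the vertices are linearly ordered, and we ask that $A,B$ be {\em separated}, meaning that one of them lies entirely before
the other? Then we can give the whole answer. The theorem of El-Zahar and Erd\H{o}s extends to this setting, and becomes best possible:
\begin{thm}\label{ordered}
For all integers $t,c\ge 1$ there exists $d$ such that every graph $G$ with $\omega(G)<t$ and $\chi(G)\ge d$, under every ordering of $V(G)$, has
separated anticomplete sets $A,B$ with $\chi(A)\ge 3$ and $\chi(B)\ge c$. On the other hand, there are ordered graphs with arbitrarily large girth
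and chromatic number that have no separated anticomplete sets $A,B$ with $\chi(A),\chi(B)\ge 4$.
\end{thm}
In the last section we turn to the tournament version of \ref{problem} conjectured in~\cite{nss}, and show that it is true for $c\le 3$ and
false for $c\ge 4$.

\section{Some lemmas}

As in~\cite{nss}, the {\em denseness} of a graph $G$ is $|E(G)|/|G|$, or zero if $G$ is null.

Let $k\ge 6$ be an integer. For $1\le i<j\le k$, define
$$D_{i,j}=k^{(4k)^{j^2-i}},$$
and let $n=D_{1,k}^{2k}$. Thus $100k^3\le D_{i,j}\le D_{1,k}$. We say that $(i,j)$ {\em precedes} $(i',j')$ if either $j<j'$, or $j=j'$ and $i>i'$.
In that case $j^2-i<j'^2-i'$, and since $4k/3\ge k+2$, we have
$$D_{i',j'}^{1/3}\ge D_{i,j}^{k+2}\quad\text{whenever $(i,j)$ precedes $(i',j')$.}\eqno(*)$$

This order, and the construction below, are due to Liu and Meng~\cite{liumeng}. We need a degree bound that they did not, and a denseness
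threshold close to $1$ where they had $3/2$, so we repeat their argument with these changes.

\begin{thm}\label{random}
For each $k\ge 6$ there is a graph $G$ with girth at least $k$, and a partition of $V(G)$ into stable sets $V_1\LL V_k$
with $9n/10\le |V_i|\le n$ for each $i$, such that:
\begin{itemize}
\item[{\rm (a)}] for $i<j$, each vertex of $V_i$ has at most $2D_{i,j}$ neighbours in $V_j$, and each vertex of $V_j$ has at most $2D_{i,j}$ neighbours in $V_i$;
\item[{\rm (b)}] for $i<j$, if $X\subseteq V_i$ and $Y\subseteq V_j$ both have size at least $nD_{i,j}^{-1/3}$ (in particular, if both have size at least $n/k$),
there is an edge between them;
\item[{\rm (c)}] if $G[X]$ has denseness at least $k/(k-2)$, there exist $i<j$ with $|X\cap V_i|,|X\cap V_j|>nD_{i,j}^{-k}$; and
\item[{\rm (d)}] every stable set has at most $2n$ vertices, and so $\chi(G)\ge k/3$.
\end{itemize}
\end{thm}
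\Proof
Take disjoint sets $V_1\LL V_k$ of size $n$, and let $N=kn$. For all $i<j$, join each vertex of $V_i$ to each vertex of $V_j$
independently with probability $D_{i,j}/n$.

Two given sets as in (b) are anticomplete with probability at most $\exp(-nD_{i,j}^{1/3})\le e^{-6n}$. Hence (b) fails with probability at most
$k^24^ne^{-6n}\le 1/10$.

\step{1}{Statement {\rm (c)} fails with probability at most $1/9$.}
Fix a set $X$ of size $m\ge 1$ such that $\min(|X\cap V_i|,|X\cap V_j|)\le nD_{i,j}^{-k}$ for all $i<j$. Let $i<j$, and let $u$ be this minimum.
If $u>0$ then $D_{i,j}^2\le (n/u)^{2/k}$. So in any case the expected number of edges between $X\cap V_i$ and $X\cap V_j$ is at most
$$\frac{muD_{i,j}}{n}\le \frac{m}{D_{i,j}}\left(\frac un\right)^{1-2/k}\le \frac{m}{100k^2}\left(\frac mN\right)^{1-2/k}.$$
Thus the expected number $\lambda$ of edges with both ends in $X$ is at most $(m/100)(m/N)^{1-2/k}$. Let $z=\lceil mk/(k-2)\rceil$. Since the edges are independent,
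the probability that there are at least $z$ such edges is at most
$$\frac{\lambda^z}{z!}\le \left(\frac{e\lambda}{z}\right)^z\le \left(\frac{e}{100}\left(\frac mN\right)^{1-2/k}\right)^z\le \left(\frac{em}{100N}\right)^m.$$
There are at most $(eN/m)^m$ sets of size $m$, so (c) fails with probability at most $\sum_{m\ge 1}(e^2/100)^m\le 1/9$. This proves (1).

\bigskip

For $i<j$, the number of neighbours that a vertex in one of $V_i,V_j$ has in the other has mean $D_{i,j}$ and variance at most $D_{i,j}$.
By Chebyshev's inequality, it exceeds $2D_{i,j}$ with probability at most $1/D_{i,j}$. So the expected number of vertices violating (a) is at most
$k^2n/(100k^3)\le n/100$. The expected number of cycles of length less than $k$ is at most
$$\sum_{3\le \ell<k}(kD_{1,k})^\ell\le (kD_{1,k})^k\le n/100.$$
By Markov's inequality, with probability at least $4/5$ these vertices and cycles number at most $n/10$ altogether.
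Since $1/10+1/9+1/5<1$, there is an outcome where this holds together with (b) and (c).

Delete the vertices violating (a) and, as in~\cite{erdos}, one vertex from each cycle of length less than $k$. This preserves (b) and (c), and the resulting graph $G$ has
girth at least $k$ and satisfies (a). By (b), a stable set has $n/k$ or more vertices in at most one of $V_1\LL V_k$, and (d) follows.
This proves \ref{random}.~\bbox

With $G$ as in \ref{random} and $i<j$, we say $A\subseteq V(G)$ is {\em large on $(i,j)$} if
$$|A\cap V_i|,|A\cap V_j|\ge nD_{i,j}^{-k-2}.$$
The right side is at least two, by the choice of $n$. The next two observations are also essentially in~\cite{liumeng}.

\begin{thm}\label{large}
Let $G$ be as in \ref{random}, and let $A,B\subseteq V(G)$.
\begin{itemize}
\item If $\chi(A)\ge 4$, then $A$ is large on some pair.
\item If $A$ is large on $(i,j)$ and $B$ is large on $(i',j')$, where $j\le i'$, then there is an edge between $A\cap V_i$ and $B\cap V_{j'}$.
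\end{itemize}
\end{thm}
\Proof
If $\chi(A)\ge 4$, then $G[A]$ has a non-null induced subgraph with minimum degree at least three. Its denseness is at least $3/2\ge k/(k-2)$, so the first
statement follows from \ref{random}(c). For the second, both $(i,j)$ and $(i',j')$ precede $(i,j')$. By $(*)$, the sets $A\cap V_i$ and $B\cap V_{j'}$ both have size at least
$nD_{i,j'}^{-1/3}$, and \ref{random}(b) applies. This proves \ref{large}.~\bbox

Sparse graphs with large girth map to long odd cycles. This is a standard argument (see for instance~\cite{ggh}), and we include it in the form we need.

\begin{thm}\label{cycle}
Let $r\ge 1$ be an integer, and let $F$ be a graph with girth more than $2r$, all of whose subgraphs have denseness less than $1+1/(6r)$. Then $F$ has a homomorphism
to the cycle $C_{2r+1}$.
\end{thm}
\Proof
Let $F$ be a counterexample with $|F|$ minimum. Then $F$ is connected and has minimum degree at least two. Any two vertices of $C_{2r+1}$, equal or not, are joined by a walk of
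length exactly $2r$. Hence $F$ has no path of length $2r$ whose internal vertices all have degree two, because otherwise we could delete those vertices, map the remainder to $C_{2r+1}$,
and extend the map along the path.

Since its girth is more than $2r$, it follows that $F$ is obtained from a loopless multigraph $F'$ with minimum degree at least three
by replacing each edge with a path of length less than $2r$. But then
$$|E(F)|-|F|=|E(F')|-|F'|\ge \frac{|E(F')|}{3}\ge \frac{|E(F)|}{6r}\ge \frac{|F|}{6r},$$
a contradiction. This proves \ref{cycle}.~\bbox

Our last lemma is the source of both positive results. A {\em submeasure} on a set $V$ is a real-valued function $\mu$ on its subsets such that $\mu(\emptyset)=0$ and
$\mu(X)\le \mu(X\cup Y)\le \mu(X)+\mu(Y)$ for all $X,Y\subseteq V$.

\begin{thm}\label{descent}
Let $c>0$, let $G$ be a graph, and let $\mu$ be a submeasure on $V(G)$ such that the set of neighbours of each vertex has submeasure at most $c$. Let $U_1\LL U_{13}\subseteq V(G)$
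be pairwise disjoint, with $\mu(U_i)\ge 7c$ for each $i$. Then either
\begin{itemize}
\item for some distinct $i,j$, there are anticomplete sets $X\subseteq U_i$ and $Y\subseteq U_j$ with $\mu(X),\mu(Y)\ge c$; or
\item for some $j$, there is a set $X\subseteq U_j$ with $\mu(X)\ge c$, and an odd cycle $C$ with $V(C)$ anticomplete to $X$, such that $V(C)$ is included in
$\bigcup_{i<j}U_i$ or in $\bigcup_{i>j}U_i$, and no edge of $C$ has both ends in the same set $U_i$.
\end{itemize}
\end{thm}
\Proof
Suppose that neither outcome holds. Let $H$ be the graph with vertex set $U_6\cup U_7\cup U_8$ whose edges are the edges of $G$ between two different sets among $U_6,U_7,U_8$.
A path $P$ of $H$ {\em covers} $U_j$ if the set of vertices in $U_j$ with no neighbour in $V(P)$ has submeasure less than $3c$. We call $P$ {\em good} if it covers all of
$U_1\LL U_5$, or covers all of $U_9\LL U_{13}$.

\step{1}{There is a good path.}
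If $H$ has a two-colouring, then each of $U_6,U_7,U_8$ includes a monochromatic set with submeasure at least $c$. Two of these sets have the same colour, and the first outcome holds.
So $H$ has an odd cycle. Since the second outcome fails, deleting an edge from this cycle leaves a good path. This proves (1).

\bigskip

Let $P$ be a shortest good path. From the symmetry, we may assume that it covers $U_9\LL U_{13}$. For $9\le j\le 13$, the set of vertices in $U_j$ with a neighbour in $V(P)$ has
submeasure more than $4c$. In particular, $P$ has at least two vertices. Delete an edge of $P$ to obtain two shorter paths, and split each of them into the two sides of its bipartition.
This divides $V(P)$ into four classes, some possibly empty.

For $9\le j\le 13$, choose a class such that the set $X_j$ of vertices in $U_j$ with a neighbour in that class satisfies $\mu(X_j)\ge c$.
Two distinct indices $j,j'$ choose the same class. Since the first outcome fails, there is an edge $vv'$ with $v\in X_j$ and $v'\in X_{j'}$. Let $u,u'$ be neighbours of $v,v'$ respectively in that class,
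and let $P'$ be the subpath of $P$ between $u$ and $u'$. Then $P'$ is shorter than $P$, and its length is even (possibly zero).

Adding $v,v'$ to $P'$ gives an odd cycle $C$ with $V(C)\subseteq U_6\cupcup U_{13}$, and no edge of $C$ has both ends in the same set $U_i$. Since the second outcome fails,
for $1\le i\le 5$ the set of vertices in $U_i$ with no neighbour in $V(C)$ has submeasure less than $c$. The set of vertices adjacent to $v$ or $v'$ has submeasure at most $2c$. Hence $P'$ covers
$U_1\LL U_5$, and so is good, contrary to the choice of $P$. This proves \ref{descent}.~\bbox

\section{The main proofs}

By taking $k$ large, we see that \ref{wheel}, and therefore \ref{four}, is a consequence of the following:

\begin{thm}\label{wheel2}
Let $r\ge 1$ and $k\ge 12r+2$ be integers, and let $G$ be as in \ref{random}. If $A,B\subseteq V(G)$ are anticomplete, then one of $G[A],G[B]$ has a homomorphism to $W_r$.
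\end{thm}
\Proof
The vertices sent to the hub will be chosen greedily, starting from $V_k$. The main step is to show that if this does not work, then the set is large on two consecutive pairs.

\step{1}{Let $X\subseteq V(G)$. If $G[X]$ has no homomorphism to $W_r$, there exist $i<j<\ell$ such that $X$ is large on both $(i,j)$ and $(j,\ell)$.}
For $j=k,k-1\LL 1$ in turn, let $S_j$ be the set of vertices in $X\cap V_j$ with no neighbour in $S_{j+1}\cupcup S_k$. Then $S=S_1\cupcup S_k$ is stable. Let $R=X\setminus S$.
If $G[R]$ had a homomorphism to $C_{2r+1}$, we could extend it to a homomorphism from $G[X]$ to $W_r$ by sending $S$ to the hub. So by \ref{cycle}, some subgraph of $G[R]$
has denseness at least $1+1/(6r)\ge k/(k-2)$. By \ref{random}(c), there exist $i<j$ with
$$|R\cap V_i|,|R\cap V_j|>nD_{i,j}^{-k}.$$
In particular, $X$ is large on $(i,j)$.

Every vertex in $R\cap V_j$ has a neighbour in $S_{j+1}\cupcup S_k$, since it was not put in $S_j$. Hence for some $\ell>j$, at least $|R\cap V_j|/k$ vertices of $V_j$ have a neighbour in $S_\ell$.
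By \ref{random}(a), and since $D_{i,j}$ and $2k$ are both at most $D_{j,\ell}$,
$$|X\cap V_\ell|\ge |S_\ell|\ge \frac{nD_{i,j}^{-k}}{2kD_{j,\ell}}\ge nD_{j,\ell}^{-k-2}.$$
Also $|X\cap V_j|>nD_{i,j}^{-k}\ge nD_{j,\ell}^{-k-2}$. So $X$ is large on $(j,\ell)$. This proves (1).

\bigskip

Suppose that neither of $G[A],G[B]$ has a homomorphism to $W_r$. Choose $i<j<\ell$ for $A$, and $i'<j'<\ell'$ for $B$, as in (1). By exchanging $A,B$ if necessary, we may assume that $j\le j'$.
Since $A$ is large on $(i,j)$ and $B$ is large on $(j',\ell')$, there is an edge between $A$ and $B$ by \ref{large}, a contradiction. This proves \ref{wheel2}.~\bbox

Next we show that three colours do not suffice for these graphs when $k$ is large.

\begin{thm}\label{tight}
If $G$ is as in \ref{random}, there are anticomplete sets $A,B\subseteq V(G)$ with $\chi(A)\ge 4$ and $\chi(B)\ge 2(k-4)/5$.
\end{thm}
\Proof
Let $D=D_{4,k}$ and $s=nD^{-k-2}$, so $s$ is a positive integer. Let $\rho=\lceil 11\ln(3n)\rceil$, so $1.1^\rho>3n$. Since $n=D^{128k^4}$ and $D\ge k^{(4k)^3}$, we have
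$2\rho+1\le 6400k^4\ln D\le D$.

\step{1}{There are $3s$ vertex-disjoint odd cycles in $G[V_1\cup V_2\cup V_3]$, each of length at most $D$.}
Suppose not, and delete from $G[V_1\cup V_2\cup V_3]$ the vertices of a maximal family of such cycles. This removes at most $3sD\le n/10$ vertices, and leaves a graph $F$ with no odd cycle of length
at most $2\rho+1$. We use the familiar method of growing balls. Choose $v\in V(F)$, and let $L_h$ be the set of vertices with distance at most $h$ from $v$ in $F$. Since $1.1^\rho>|F|$, there exists $h<\rho$ with
$|L_{h+1}|\le 1.1|L_h|$, and $F[L_h]$ is bipartite. Keep $L_h$, discard $L_{h+1}\setminus L_h$, and repeat with $F\setminus L_{h+1}$.

In total we discard at most $3n/10$ vertices, and those we keep induce a bipartite graph with at least $n/2$ vertices in each of $V_1,V_2,V_3$.
So some stable set has at least $n/4$ vertices in each of two of $V_1,V_2,V_3$, contrary to \ref{random}(b). This proves (1).

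\bigskip

Let $A$ consist of the vertices of these cycles and $3s$ vertices of $V_k$. Suppose that $G[A]$ has a three-colouring. Some set $S$ of $s$ vertices in $A\cap V_k$ is monochromatic.
For $i=1,2,3$, the pair $(4,k)$ precedes $(i,k)$, so by $(*)$ and \ref{random}(b), fewer than $s$ vertices of $V_i$ have no neighbour in $S$. Hence every vertex of one of our odd cycles has a neighbour in $S$,
and that cycle receives only two colours, which is impossible. Thus $\chi(A)\ge 4$.

Let $B$ be the set of vertices in $V_4\cupcup V_{k-1}$ with no neighbour in $A$. For $4\le j<k$, each vertex of $A$ has at most $2D$ neighbours in $V_j$, by \ref{random}(a).
Since $2D|A|\le 12sD^2\le n/10$, it follows that $|B\cap V_j|\ge 4n/5$. By \ref{random}(d), $\chi(B)\ge 2(k-4)/5$. This proves \ref{tight}.~\bbox

\noindent{\bf Proof of \ref{ordered}.}\ \
We prove the first statement by induction on $t$. For $t\le 2$ it holds vacuously with $d=2$. Let $t\ge 3$, let $d'$ satisfy the statement for $t-1$ and $c$, and let $c'=\max(3,c,d')$ and $d=91c'$.
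Let $G$ be an ordered graph with $\omega(G)<t$ and $\chi(G)\ge d$. We may assume that the set of neighbours of each vertex has chromatic number less than $d'$, since otherwise the inductive hypothesis
applies to it. Adding a vertex to a set increases its chromatic number by at most one, so we can choose consecutive intervals $U_1\LL U_{13}$ of the ordering, each with chromatic number exactly $7c'$.
Apply \ref{descent} with $\mu=\chi$ and with $c'$ in place of $c$. Either outcome gives the required pair of sets.

For the second statement, let $G$ be as in \ref{random}, ordered so that $V_i$ comes before $V_j$ whenever $i<j$. Suppose that $A$ lies before $B$, and $\chi(A),\chi(B)\ge 4$.
By \ref{large}, $A$ is large on some $(i,j)$, and $B$ is large on some $(i',j')$. Then $j\le i'$, and so by \ref{large} again, $A,B$ are not anticomplete. This proves \ref{ordered}.~\bbox

\section{Tournaments}

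Let $T$ be a tournament. A {\em colouring} of $T$ is a partition of $V(T)$ into sets that each induce a subtournament with no directed cycle, or equivalently with no {\em cyclic triangle} (directed cycle of length three).
The least number of sets in a colouring is $\chi(T)$, and we write $\chi_T(A)$ for $\chi(T[A])$. For disjoint $A,B\subseteq V(T)$, we write $A\Rightarrow B$ if every edge between them is directed from $A$ to $B$,
and we use the same notation for single vertices. Given an ordering of $V(T)$, the {\em backedge graph} has vertex set $V(T)$, and two vertices are adjacent in it if the edge of $T$ between them is directed
from the later to the earlier.

Nguyen, Scott and Seymour~\cite{nss} proposed the following, for every integer $c\ge 1$:
\begin{thm}\label{tourconj}
{\bf Conjecture:} Every tournament $T$ with $\chi(T)$ sufficiently large in terms of $c$ has sets $A\Rightarrow B$ with $\chi_T(A),\chi_T(B)\ge c$.
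\end{thm}
In~\cite{tour} they showed that one can have $\chi_T(A)\ge 2$ and $\chi_T(B)\ge c$. Taken over all $c$, the conjecture is equivalent to a positive answer to \ref{problem}, by results of~\cite{tour} and of
Klingelhoefer and Newman~\cite{kn}; so by~\cite{liumeng} it fails for some $c$. We will show that it holds if and only if $c\le 3$. The negative half is quick:

\begin{thm}\label{tourno}
There are tournaments $T$ with arbitrarily large chromatic number such that $\min(\chi_T(A),\chi_T(B))\le 3$ whenever $A\Rightarrow B$.
\end{thm}
\Proof
Let $G$ be as in \ref{random}, ordered so that $V_i$ comes before $V_j$ whenever $i<j$, and let $T$ be the tournament with backedge graph $G$. Since $G$ is triangle-free, a vertex together with an earlier
and a later neighbour in $G$ forms a cyclic triangle of $T$. So in a colour class of $T$, no vertex has both an earlier and a later neighbour, and hence the class induces a bipartite subgraph of $G$.
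Thus $\chi(T)\ge \chi(G)/2\ge k/6$.

Suppose that $A\Rightarrow B$ and $\chi_T(A),\chi_T(B)\ge 4$. Stable sets of $G$ induce acyclic subtournaments, so $G[A],G[B]$ both have chromatic number at least four. By \ref{large}, $A$ is large on some $(i,j)$,
and $B$ is large on some $(i',j')$. If $i'<j$, then every vertex of $A\cap V_j$ is adjacent in $G$ to every vertex of $B\cap V_{i'}$, because $A\Rightarrow B$. Both sets have size at least two, so $G$
has a cycle of length four, which is impossible. Thus $j\le i'$, and by \ref{large} some edge of $G$ joins $A\cap V_i$ and $B\cap V_{j'}$. The corresponding edge of $T$ is directed from $B$ to $A$, a contradiction.
This proves \ref{tourno}.~\bbox

An edge of a tournament from $u$ to $v$ is {\em heavy} if there is a cyclic triangle $\Delta$ with $v\Rightarrow \Delta\Rightarrow u$, and we call $\Delta$ a {\em witness} for the edge.
In a colouring with two colours, the ends of a heavy edge have different colours: otherwise no vertex of the witness could share their colour, and the witness would be monochromatic.
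A {\em diamond} is a quadruple $(a,b,P,Q)$, where $a,b$ are distinct vertices and $P,Q$ are disjoint sets of other vertices, such that $a\Rightarrow P\Rightarrow b\Rightarrow Q\Rightarrow a$.
For the positive half we use three theorems from~\cite{tour} (see 2.14, 3.2 and 3.1 there, respectively):

\begin{thm}\label{cited}
The following hold.
\begin{itemize}
\item[{\rm (a)}] For every tournament $H$ with $\chi(H)\ge 2$ and every $c$, there exists $m$ with the following property. For every tournament $T$, either $V(T)$ can be partitioned into at most $m$ sets none of which includes a copy of $H$,
or there are sets $A\Rightarrow B$ with $T[A]$ isomorphic to $H$ and $\chi_T(B)\ge c$.
\item[{\rm (b)}] There exists $q$ such that every tournament with chromatic number at least $q$ has a heavy edge.
\item[{\rm (c)}] For every $h$ there exists $p$ with the following property. If $T$ has no diamond $(a,b,P,Q)$ with $\chi_T(P),\chi_T(Q)>h$, then $V(T)$ can be ordered so that for each vertex, its set $N$ of neighbours in the backedge graph
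satisfies $\chi_T(N)\le p$.
\end{itemize}
\end{thm}

The next result includes the case $c=3$ of \ref{tourconj}.

\begin{thm}\label{touryes}
For every integer $c\ge 3$ there exists $d$ such that every tournament $T$ with $\chi(T)\ge d$ has sets $A,B$ with $\chi_T(A)\ge 3$ and $\chi_T(B)\ge c$, where either $A\Rightarrow B$ or $B\Rightarrow A$.
\end{thm}
\Proof
Let $\mathcal{H}$ be the finite set of tournaments, up to isomorphism, with at most twelve vertices and chromatic number at least three. Let $M$ be the product of the numbers $m$ given by \ref{cited}(a) for the members of $\mathcal{H}$.
Choose an integer $q\ge 2$ as in \ref{cited}(b), and an integer $p\ge c$ as in \ref{cited}(c) with $h=2q$. Let $d=25\cdot 43pM$.

Suppose that $\chi(T)\ge d$, and that $T$ has no sets $A,B$ as in the theorem. By \ref{cited}(a), for each $H\in \mathcal{H}$ we obtain a partition of $V(T)$ into sets with no copy of $H$. The common refinement of these partitions has at most $M$ sets.
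So there is a subtournament $T'$ with $\chi(T')\ge 25\cdot 43p$, in which every set of at most twelve vertices can be coloured with two colours. The first step follows an argument from section 5 of~\cite{tour}.

\step{1}{$T'$ has no diamond $(a,b,P,Q)$ with $\chi_T(P),\chi_T(Q)>2q$.}
Suppose that it does, and let $v\in P$. Since $\chi_T(Q)\ge 3$, there is a cyclic triangle $\Delta\subseteq Q$ with $v\Rightarrow \Delta$ or $\Delta\Rightarrow v$. In the first case the edge from $a$ to $v$ is heavy in $T'$, and in the second the edge from $v$ to $b$ is.
Hence there exist $u\in \{a,b\}$ and $P'\subseteq P$ with $\chi_T(P')\ge q$, such that all edges between $u$ and $P'$ are heavy in $T'$. By the choice of $q$, $T[P']$ has a heavy edge.
So $T'$ has three vertices that are pairwise joined by heavy edges. Together with a witness for each of these edges, they form a set of at most twelve vertices of $T'$ that cannot be coloured with two colours, a contradiction. This proves (1).

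\bigskip

By (1), we may order $V(T')$ as in \ref{cited}(c). Let $G$ be the backedge graph. Choose $25$ consecutive intervals
$$I_1,J_1,I_2,J_2\LL J_{12},I_{13}$$
of the ordering, each inducing a tournament with chromatic number exactly $43p$. For $1\le i\le 12$, choose a cyclic triangle $\Delta_i\subseteq J_i$. For $1\le i\le 13$, let $U_i$ be the set of vertices in $I_i$ that are not adjacent in $G$ to any of the $36$ vertices
of $\Delta_1\cupcup \Delta_{12}$. Then $\chi_T(U_i)\ge 43p-36p=7p$, and
$$U_i\Rightarrow \Delta_\ell\Rightarrow U_j\quad\text{whenever } i\le \ell<j.$$

Apply \ref{descent} to $G$, with $\mu=\chi_T$ and with $p$ in place of $c$. In the first outcome, $X\Rightarrow Y$ or $Y\Rightarrow X$, and $\chi_T(X),\chi_T(Y)\ge p\ge c$, contrary to our assumption.
So there exist $j,X,C$ as in the second outcome. Let $\alpha,\beta$ be the least and greatest values of $i$ such that $U_i$ meets $V(C)$, and let
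$$A=V(C)\cup \Delta_\alpha\cupcup \Delta_{\beta-1}.$$
Each edge of $C$ joins some $u\in U_i$ and $v\in U_{i'}$ with $\alpha\le i<i'\le \beta$. In $T$ it is directed from $v$ to $u$, and $u\Rightarrow \Delta_i\Rightarrow v$, so it is heavy in $T[A]$. Since $C$ is odd, $\chi_T(A)\ge 3$.
Finally, $G$ has no edge between $A$ and $X$, and either $j>\beta$ or $j<\alpha$. Hence $A\Rightarrow X$ or $X\Rightarrow A$, and since $\chi_T(X)\ge c$, this is a contradiction. This proves \ref{touryes}.~\bbox

We do not know whether the direction in \ref{touryes} can be prescribed when $c\ge 4$.

\end{document}
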